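\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{On the complete escape of mass for the nonlinear harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the two dimensional harmonic oscillator with a Hartree self-interaction and no external forcing. The kernel is any real even Schwartz function with nonzero integral. We prove that the trap fails to confine generic data in $L^2$, or in $\Hc^s$ with $s<1/8$: along a sequence of long time intervals, the whole mass leaves a region of phase space whose radius is a power of time. On these intervals the solution tends weakly to zero and, if $s>0$, its Sobolev norm grows polynomially. Such data necessarily have infinite energy. The resonant potential, which Faou and Rapha\"el impose from outside, is produced here by an arbitrarily small part of the solution itself. We also give a single smooth decaying potential under which every finite energy solution of the linear, defocusing cubic or Hartree equation escapes at a prescribed subpolynomial rate.
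\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $H=-\Delta+|x|^2$ on $\R^2$, and let $\Hc^s$ be the domain of $H^{s/2}$, with norm $\|H^{s/2}u\|_{L^2}$. The flow $e^{-itH}$ is periodic and moves no mass between the eigenspaces of $H$. Faou and Rapha\"el \cite{FR} ask which Hamiltonian perturbations
\[
i\partial_tu=Hu+V(t,x,u)u
\]
produce a transfer towards high frequencies, by which mechanisms, and how generic the transfer is.

A Sobolev norm can grow because a vanishing fraction of the mass travels far. We are interested in a more drastic behavior. Set $\Pi_K=\mathbf 1_{[0,K]}(H)$. We say that \emph{the mass escapes} along a set of times if $\|\Pi_Ku(t)\|_{L^2}\to0$ along this set for every $K$. Since the mass is conserved, this means that $u(t)\rightharpoonup0$ in $L^2$. It is the behavior of a dispersive wave, and a confining potential is expected to forbid it. We show that it is nevertheless generic for the autonomous equation
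\begin{equation}\label{hartree}
i\partial_tu=Hu+(w*|u|^2)u,\qquad w\in\Sc(\R^2)\ \text{real and even},\quad w_0:=\int_{\R^2}w\neq0 .
\end{equation}

\subsection{Previous results}

A first group of results concerns forced oscillators. Graffi and Yajima \cite{GY} obtained growth from a resonant potential which is linear in $x$. Delort \cite{Del} and Maspero \cite{Mas} used pseudo-differential perturbations of order zero. Faou and Rapha\"el \cite{FR} constructed a real potential which tends to zero in every $\Hc^r$, together with its time derivatives, and one solution of the linear equation with $\|u(t)\|_{\Hc^1}^2\sim\log t$. Chabert \cite{Cha} extended their construction to the forced defocusing cubic equation, again for one solution and with a logarithmic rate.

A second group concerns unforced equations. For the cubic equation on the two-torus, arbitrarily large finite growth is proved in \cite{CKSTT} for $s>1$ and in \cite{GHHMP} for $0<s<1$. Chen \cite{Chen} recently constructed solutions whose $H^s$ norm, $s>1$, tends to infinity, which answers a question of Bourgain \cite{Bou}. Earlier unbounded orbits were found for modified nonlinearities \cite{Han}, on waveguides \cite{HPTV} and for the Szeg\H{o} equation \cite{GG}. For the cubic oscillator, polynomial upper bounds are given in \cite{PTV}.

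The infinite cascades just quoted on compact domains have finite energy, so their orbits are precompact in $L^2$. The closest autonomous example of escape that we know is due to Schwinte and Thomann \cite{ST}. It consists of explicit travelling waves for a resonant model, namely two lowest Landau level equations coupled with opposite signs. We do not know an earlier example for an unforced scalar Schr\"odinger equation with a confining potential.

\subsection{Statement of the results}

Equation \eqref{hartree} defines a global continuous flow on each $\Hc^s$, $s\ge0$; see Section \ref{sec:not}. Our main result is the following.

\begin{theorem}[Generic escape without forcing]\label{Th1}
Let $w$ be as in \eqref{hartree}, let $0\le s<\frac18$ and $\kappa=\frac1{240}(\frac18-s)$. There is a dense $G_\delta$ set $\mathcal G\subset\Hc^s$ such that, for every $u_0\in\mathcal G$, the solution of \eqref{hartree} with $u(0)=u_0$ satisfies
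\begin{equation}\label{escape}
\lim_{n\to\infty}\ \sup_{T_n^{1-\kappa}\le t\le T_n}\|\Pi_{T_n^\kappa}u(t)\|_{L^2}=0
\end{equation}
for some sequence $T_n\to+\infty$. In particular the mass escapes along these intervals, and for $n$ large
\[
\|u(t)\|_{\Hc^s}\ge\tfrac12\|u_0\|_{L^2}\,t^{\kappa s/2},\qquad T_n^{1-\kappa}\le t\le T_n .
\]
\end{theorem}

The mechanism is easier to see when forcing is allowed. It then applies to all solutions at all large times, and to the local nonlinearity. Let $\Nc(u)$ denote either $w*|u|^2$ or $c|u|^2$ with $c\ge0$.

\begin{theorem}[One vanishing potential for all solutions]\label{Th2}
Let $Z:[0,\infty)\to[1,\infty)$ be smooth, increasing, concave and unbounded, with $Z^NZ^{(k)}\to0$ at infinity for all $N\ge0$, $k\ge1$. There is a real potential $V\in C^\infty([0,\infty)\times\R^2)$, compactly supported in $x$ at each time, with
\begin{equation}\label{decay}
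\lim_{t\to+\infty}\|\partial_t^kV(t)\|_{\Hc^r}=0\qquad\text{for all }k,r\ge0,
\end{equation}
such that every solution $u\in C([0,\infty);\Hc^1)$ of $i\partial_tu=Hu+Vu+\Nc(u)u$ satisfies
\[
\|u(t)\|_{\Hc^1}=\|u(0)\|_{L^2}Z(t)+O(1),\qquad u(t)\rightharpoonup0\qquad\text{as }t\to+\infty .
\]
\end{theorem}

\noindent{\em Comments on the results.}

\medskip
\noindent{\em 1. The driver.} Near the origin, the density of a radial eigenfunction of $H$ with eigenvalue $\Lambda^2$ is on average $(\pi^2\Lambda|x|)^{-1}$. A small cloud of such eigenfunctions, whose centers turn around the origin at the frequency of the trap, therefore exerts a weak rotating force on the rest of the solution. We call this cloud the \emph{driver}. Its force is almost uniform and exactly resonant, so it displaces the rest of the solution as a rigid body.

\medskip
\noindent{\em 2. Robustness.} The displacement takes a time much longer than $\Lambda$. During this time the internal dynamics of the solution is unknown, and we never approximate it. It may also change the phase of the driver by a large amount. The key point is that the \emph{density} of the driver survives, because averaged potentials almost commute at high frequency. This is why the argument applies near every datum, with no condition on its size, its stability or the sign of $w$.

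\medskip
\noindent{\em 3. Consequences.} Generic orbits in $L^2$ are not precompact, and the times of escape have upper density one. No solution of \eqref{hartree} with a precompact nonzero orbit is orbitally stable in $L^2$. This includes the ground states. In Theorem \ref{Th2} one may take $Z(t)=(\log(t+t_0))^\alpha$ with $\alpha>0$, or $\exp((\log(t+t_0))^\alpha)$ with $0<\alpha<1$, for $t_0$ large. The growth found in \cite{FR,Cha} for one solution thus holds for all solutions, and with faster rates.

\medskip
\noindent{\em 4. What is not proved.} The energy of \eqref{hartree} controls the $\Hc^1$ norm, so \eqref{escape} is impossible for nonzero data in $\Hc^1$. Some roughness is thus necessary, and we say nothing about the growth of high norms for smooth solutions without forcing. The proof of Theorem \ref{Th1} uses the smoothness of $w$ and does not cover the local cubic equation. It gives no control between the intervals in \eqref{escape}. We have not optimized the values $\frac18$ and $\kappa$.

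\medskip
\noindent{\em 5. Origin of the tools.} The resonance with a uniform force is that of \cite{GY}. The rigid response to such a force is known in physics as the theorem of Kohn and Dobson \cite{Koh,Dob}. Baire's theorem was used to produce unbounded orbits in \cite{Han,GG}, and the almost diagonalization by coherent states is classical \cite{Gro}. The new steps are the construction of the driver and the control of the coupled evolution in Sections \ref{sec:driver} and \ref{sec:main}.

\section{Bestiary}

This section collects the facts on eigenfunctions and coherent states that we need.

\subsection{Notations}\label{sec:not}

We write $(f,g)=\int f\bar g$ and $\jb x=(1+|x|^2)^{1/2}$. We denote by $\Rc_\theta$ the rotation of angle $\theta$, and set $y^\perp=\Rc_{\pi/2}y$. Implicit constants may depend on $w$, $s$, the fixed datum and the order of a derivative or of a weight. They never depend on time or on the large parameter $\Lambda$ introduced below. The symbol $O(\Lambda^{-\infty})$ means $O(\Lambda^{-N})$ for every $N$.

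A positive continuous function $\omega$ is a \emph{tempered weight} if $\omega(z')\le C\jb{z-z'}^{N}\omega(z)$ for some $C,N$. For families of weights, $C$ and $N$ are required to be uniform. Sums, products and integrals of such families are tempered. We write
\[
A\prec a\qquad\text{if}\qquad|\partial_x^\alpha A(x)|\lesssim_\alpha a(x)\quad\text{for every }\alpha .
\]

The map $u\mapsto(w*|u|^2)u$ is locally Lipschitz on $\Hc^s$, and $\|(w*|u|^2)u\|_{\Hc^s}\lesssim\|u\|_{L^2}^2\|u\|_{\Hc^s}$. As the mass is conserved, \eqref{hartree} is globally well posed in $\Hc^s$, $s\ge0$, and preserves $\Sc(\R^2)$.

\subsection{Harmonic oscillator and eigenfunctions}

With $L_n$ the Laguerre polynomials, the functions $h_n=\pi^{-1/2}L_n(|x|^2)e^{-|x|^2/2}$ satisfy
\[
\|h_n\|_{L^2}=1,\qquad Hh_n=\Lambda_n^2h_n,\qquad\Lambda_n=\sqrt{4n+2}.
\]
The next lemma is proved in the Appendix.

\begin{lemma}[Density of radial eigenfunctions]\label{lem:lag}
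For $f\in\Sc(\R^2)$,
\begin{align}
(|f|*h_n^2)(x)&\lesssim_f\Lambda_n^{-1}\jb x^{-1/2},&&x\in\R^2,\label{lag1}\\
(f*h_n^2)(x)&=\frac1{\pi^2\Lambda_n}\big(f*|\cdot|^{-1}\big)(x)+O_f(\Lambda_n^{-3/2}),&&|x|\le\tfrac12\Lambda_n^{1/6}.\label{lag2}
\end{align}
\end{lemma}

\subsection{Coherent states}

For $z=(q,p)\in\R^4$ define
\[
\tau_zf(x)=e^{ip\cdot(x-q/2)}f(x-q),\qquad\Phi_tz=(q\cos2t+p\sin2t,\ p\cos2t-q\sin2t),
\]
and let $X_tz=q\cos2t+p\sin2t$. Then $e^{-itH}\tau_z=\tau_{\Phi_tz}e^{-itH}$. One of the two components of $X_tz$ is a sinusoid of amplitude at least $|z|/\sqrt2$. Hence
\begin{equation}\label{ray}
\int_0^\pi\jb{X_tz}^{-2}\dd t\lesssim\frac1{\jb z},\quad
\int_0^\pi\jb{X_tz}^{-1}\dd t\lesssim\frac{\log(2+|z|)}{\jb z},\quad
\int_0^\pi\jb{X_tz}^{-\frac12}\dd t\lesssim\frac1{\jb z^{1/2}} .
\end{equation}
Solving for $q$ and $p$ in terms of two positions gives
\begin{equation}\label{twopoints}
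|z|\,|\sin2(t-t')|\le2\big(|X_tz|+|X_{t'}z|\big).
\end{equation}

Let $\varphi_z=\tau_zh_0$ and $Bf(z)=(2\pi)^{-1}(f,\varphi_z)$. The map $B$ is an isometry from $L^2(\R^2)$ into $L^2(\R^4)$, and $\mu_f=|Bf|^2\dd z$ is the Husimi measure of $f$. We use the following standard facts \cite{Fol}. The measure $\mu_{e^{-itH}f}$ is the image of $\mu_f$ by $\Phi_t$, and $\mu_{\tau_zf}$ is its translate by $z$. The marginal of $\mu_f$ in $q$ is $h_0^2*|f|^2$. If $f$ stays in a bounded subset of $\Sc$, then $Bf$ decays rapidly, uniformly in $f$. Finally, the law of $r=|z|$ under $\mu_{h_n}$ has a density proportional to $r^{4n+3}e^{-r^2/2}$, so that
\begin{equation}\label{shell}
\int\jb{|z|-\Lambda_n}^N\dd\mu_{h_n}\lesssim_N1 .
\end{equation}

For a function $A(x)$, seen as a multiplication operator, set $A^t=e^{itH}Ae^{-itH}$.

\begin{lemma}[Commutators]\label{lem:com}
Let $A\prec a$ and $V\prec\nu$, where $a,\nu$ are tempered weights on $\R^2$. For every $N$,
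\begin{align}
|(A^t\varphi_z,\varphi_{z'})|&\lesssim a(X_tz)\jb{z-z'}^{-N},\label{mat1}\\
|([V^{t'},A^t]\varphi_z,\varphi_{z'})|&\lesssim|\sin2(t-t')|\,\nu(X_{t'}z)\,a(X_tz)\jb{z-z'}^{-N}.\label{mat2}
\end{align}
\end{lemma}

\begin{proof}
We have $\tau_z^{-1}A^t\tau_z=a(X_tz)\tilde A^t$, where $\tilde A=A(\cdot+X_tz)/a(X_tz)$. All derivatives of $\tilde A$ are $O(\jb x^{N_0})$ for a fixed $N_0$, uniformly in $z$ and $t$. Thus $\tilde A^th_0$ stays in a bounded subset of $\Sc$, which gives \eqref{mat1}.

Define $\tilde V$ in the same way from $V$, $\nu$ and $X_{t'}z$. The map $\theta\mapsto[\tilde V^\theta,\tilde A^t]h_0$ is $C^1$ with values in $\Sc$, and its derivative is uniformly bounded there. It vanishes when $\theta-t\in\frac\pi2\Z$, because $e^{i\pi H/2}f=-f(-\cdot)$ and multiplication operators commute. Its value at $\theta=t'$ is therefore $O(|\sin2(t-t')|)$ in $\Sc$, which gives \eqref{mat2}.
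\end{proof}

Expanding in coherent states and using Schur's test, we get two consequences. If $\omega$ is tempered and an operator $K$ satisfies $|(K\varphi_z,\varphi_{z'})|\lesssim_N\omega(z)\jb{z-z'}^{-N}$ for all $N$, then
\begin{equation}\label{schur}
|(Kf,f)|\lesssim\int\omega\dd\mu_f .
\end{equation}
If $A\prec1$, if $f,g$ are bounded in $L^2$, and if $S,S'\subset\R^4$ are at distance $D\ge1$, then
\begin{equation}\label{sep}
|(Af,g)|\lesssim_ND^{-N}+\mu_f(\R^4\setminus S)^{1/2}+\mu_g(\R^4\setminus S')^{1/2}.
\end{equation}

\subsection{Transport of Husimi measures}

\begin{lemma}[Averaged transport]\label{lem:tr}
Let $V(t,x)$ be real, with $V(t)\prec1$ and $V(t)\prec\nu$ on $[0,t_1]$, where $\nu$ is tempered. Let $\psi\in C([0,t_1];\Sc)$ solve $i\partial_t\psi=(H+V)\psi$, and let $\mu^t$ be the Husimi measure of $g(t)=e^{itH}\psi(t)$.

{\rm(i)} If $k(t,z)$ is $\pi$-periodic in $t$ and tempered in $z$, and $\bar k(z)=\int_0^\pi k(t,z)\dd t$, then
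\[
\int_0^{t_1}\!\!\int k(t,z)\dd\mu^t\dd t\lesssim(1+t_1)\sup_{t\le t_1}\int\bar k\dd\mu^t .
\]

{\rm(ii)} Let $\bar\nu(z)=\int_0^\pi\nu(X_tz)\dd t$. If $\omega,\omega_1$ are tempered and $|\omega(z)-\omega(z')|\lesssim\omega_1(z)\jb{z-z'}^{N_0}$ for some $N_0$, then
\[
\sup_{t\le t_1}\int\omega\dd\mu^t-\int\omega\dd\mu^0\lesssim(1+t_1)\sup_{t\le t_1}\int\omega_1\bar\nu\dd\mu^t .
\]
\end{lemma}

\begin{proof}
The function $G=Bg$ solves $i\partial_tG(z)=\int K(z,z')G(z')\dd z'$, with the Hermitian kernel $K(z,z')=(2\pi)^{-2}(V(t)^t\varphi_{z'},\varphi_z)$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\int\omega|G|^2=\Im\iint\big(\omega(z)-\omega(z')\big)K(z,z')G(z')\overline{G(z)}\dd z\dd z',
\]
and \eqref{mat1} yields
\begin{equation}\label{flux}
\Big|\frac{\mathrm d}{\mathrm dt}\int\omega\dd\mu^t\Big|\lesssim\int\omega_1(z)\,\nu(X_tz)\dd\mu^t .
\end{equation}
For any tempered $\omega$ we may take $\omega_1=\omega$ and replace $\nu$ by $1$. Gr\"onwall's lemma then gives $\int\omega\dd\mu^t\lesssim\int\omega\dd\mu^{j\pi}$ for $j\pi\le t\le(j+1)\pi$. Applying this to $\omega=k(t,\cdot)$ and summing over $j$ proves (i). Part (ii) follows from \eqref{flux} and (i).
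\end{proof}

\section{Modulation and the Galilean symmetry}

\subsection{Energy estimate in a moving frame}

The energy is
\[
E(u)=\|u\|_{\Hc^1}^2+\frac12\int\Nc(u)|u|^2 .
\]
In all the cases considered, $\|u\|_{\Hc^1}^2\le E(u)+C\|u\|_{L^2}^4$. Given a force $f(t)\in\R^2$, let $\zeta=(q,p)$ solve
\begin{equation}\label{ode}
\dot q=2p,\qquad\dot p=-2q-f,\qquad\zeta(0)=0 .
\end{equation}

\begin{lemma}[Rigid response]\label{lem:rigid}
Let $F(t,x)$ be real and smooth in $x$ with bounded derivatives. Let $u$ be an $\Hc^1$ solution of $i\partial_tu=Hu+(\Nc(u)+F)u$. Then $\tilde u=\tau_{\zeta(t)}^{-1}u$ satisfies
\begin{equation}\label{dE}
\frac{\mathrm d}{\mathrm dt}E(\tilde u)=-2\int\big(\nabla F(t,x+q(t))-f(t)\big)\cdot\Im(\bar{\tilde u}\nabla\tilde u)\dd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=-i\nabla$. Up to real functions of time, $\tau_\zeta^{-1}H\tau_\zeta=H+2p\cdot D+2q\cdot x$ and $\tau_\zeta^{-1}(i\partial_t\tau_\zeta)=\dot q\cdot D-\dot p\cdot x$. The nonlinearity commutes with $\tau_\zeta$. By \eqref{ode}, $\tilde u$ thus solves the same equation with the potential $F(t,x+q)-f\cdot x$, up to a real function of time. Now \eqref{dE} follows from $\partial_t|\tilde u|^2=-2\nabla\cdot\Im(\bar{\tilde u}\nabla\tilde u)$. The computation is direct for Schwartz solutions and extends to $\Hc^1$ by the usual regularization; see \cite{Car} for the Cauchy theory in the cubic case.
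\end{proof}

\subsection{The resonant trajectory}

Take $f(t)=\eta(t)\Rc_{2t}e_1$. Then
\[
\Phi_{-t}\zeta(t)=-\int_0^t\eta(t')\,\Phi_{-t'}(0,\Rc_{2t'}e_1)\dd t' .
\]
The vector $\Phi_{-t}(0,\Rc_{2t}e_1)$ equals $\frac12(-e_2,e_1)$ plus terms in $\cos4t$ and $\sin4t$. Integrating these terms by parts, we find
\begin{equation}\label{res}
|\zeta(t)|=\frac1{\sqrt2}\Big|\int_0^t\eta\Big|+O\Big(|\eta(0)|+\int_0^t|\eta'|\Big).
\end{equation}

A large displacement forces the mass to escape:
\begin{equation}\label{proj}
\|\Pi_K\tau_\zeta\psi\|_{L^2}\le\frac{\|\psi\|_{\Hc^1}+\sqrt K\|\psi\|_{L^2}}{|\zeta|}.
\end{equation}
Indeed, the symmetric operator $Y=(q\cdot x+p\cdot D)/|\zeta|$ satisfies $\|Y\psi\|_{L^2}\le\|\psi\|_{\Hc^1}$ and $Y\tau_\zeta=\tau_\zeta(Y+|\zeta|)$. Hence $|\zeta|(\tau_\zeta\psi,g)=(\tau_\zeta\psi,Yg)-(\tau_\zeta Y\psi,g)$, and it suffices to take $g$ in the range of $\Pi_K$.

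\subsection{Proof of Theorem \ref{Th2}}

Let $\eta=\sqrt2Z'$. By concavity and \eqref{res}, $|\zeta|=Z+O(1)$. Fix $\chi_0\in C_c^\infty(\R^2)$ equal to $1$ on the unit ball, and set
\[
V(t,x)=f(t)\cdot x\,\chi_0\big(x/Z(t)^2\big).
\]
This potential is supported in $|x|\lesssim Z^2$. Each of its derivatives is bounded by a power of $Z$ times a sum of nonempty products of the $|Z^{(k)}|$, $k\ge1$. This gives \eqref{decay}.

The function $\nabla V-f$ is $O(Z')$ and vanishes for $|x|\le Z^2$. For $t$ large we have $|q|\le Z^2/2$, and therefore $|\nabla V(t,x+q)-f|\lesssim Z'Z^{-2}|x|$. By \eqref{dE},
\[
\Big|\frac{\mathrm d}{\mathrm dt}E(\tilde u)\Big|\lesssim\frac{Z'}{Z^2}\,\|\tilde u\|_{\Hc^1}^2 .
\]
Since $Z'/Z^2$ is integrable, $\tilde u$ is bounded in $\Hc^1$. Thus $\|u\|_{\Hc^1}=|\zeta|\,\|u\|_{L^2}+O(1)$, and $u\rightharpoonup0$ by \eqref{proj}. \qed

\section{The resonant driver}\label{sec:driver}

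We now build a small function whose own density produces the force of the previous section.

\subsection{Choice of the parameters}

Fix $0\le s<\frac18$ and put
\[
\sigma=s+\tfrac18,\qquad\delta=\tfrac1{20}\big(\tfrac18-s\big),\qquad\kappa=\tfrac\delta{12}.
\]
For $\Lambda\to+\infty$ define
\begin{equation}\label{par}
R=\Lambda^\delta,\quad\gamma=\Lambda^{-1-\sigma},\quad T=R^{7/3}\Lambda^{1+\sigma},\quad\rho=R^4\Lambda^\sigma,\quad\beta=R^{13}\Lambda^{\sigma-1}.
\end{equation}
Since $\sigma<\frac14$ and $\delta\le\frac1{160}$, we have $T\le\Lambda^2$, $1\le\rho\le\Lambda^{1/2}$ and $\beta\le\Lambda^{-1/2}$. Moreover
\begin{equation}\label{small}
\frac{TR}{\rho\Lambda}=R^{-2/3},\qquad R^2\Lambda^{s-\sigma/2}\to0,\qquad R^{24}\Lambda^{2\sigma-1/2}\to0 .
\end{equation}

Fix a nonzero $\chi\in C_c^\infty(\R^2)$, nonnegative, even in $y_2$ and supported in $|y-e_1|\le\frac12$. The set
\[
\Yc=\{y\in R^{-1}\Z^2:\ \chi(y/R)\ne0\}
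\]
has $O(R^4)$ elements. We may therefore choose integers $n_y$, $y\in\Yc$, such that the numbers $\Lambda_{n_y}$ lie in $[2\Lambda,3\Lambda]$ and are at mutual distance at least $\Lambda^{1/2}$. The driver is
\begin{equation}\label{driver}
v_0=\sum_{y\in\Yc}\sqrt{m_y}\,\tau_{z_y}h_{n_y},\qquad z_y=(y,y^\perp),\qquad m_y=\gamma\Lambda_{n_y}R^{-4}\chi(y/R).
\end{equation}
Note that $X_tz_y=\Rc_{2t}y$ and $\sum m_y\lesssim\Lambda^{-\sigma}$. By interpolation $\|\tau_{z_y}h_{n_y}\|_{\Hc^s}\lesssim\Lambda^s$, so the triangle inequality and \eqref{shell} give
\begin{equation}\label{norms}
\|v_0\|_{L^2}^2\lesssim R^4\Lambda^{-\sigma},\qquad\|v_0\|_{\Hc^s}\lesssim R^2\Lambda^{s-\sigma/2}\to0,\qquad\mu_{v_0}(|z|\le\Lambda)=O(\Lambda^{-\infty}).
\end{equation}

\subsection{The potential of the free driver}

Set $v^0(t)=e^{-itH}v_0$ and $F_0=w*|v^0|^2$. The function $U=\pi^{-2}\chi*|\cdot|^{-1}$ is smooth with bounded derivatives, and $\nabla U(0)=c_0e_1$ with $c_0=\pi^{-2}\int\chi(y)y_1|y|^{-3}\dd y>0$. From now on,
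\begin{equation}\label{force}
f(t)=c_0w_0\,\gamma R^{-2}\,\Rc_{2t}e_1,
\end{equation}
and $\zeta$ is the solution of \eqref{ode}. By \eqref{res},
\begin{equation}\label{zeta}
|\zeta(t)|=\frac{c_0|w_0|}{\sqrt2}\,R^{1/3}\,\frac tT+O(\gamma).
\end{equation}

\begin{proposition}[Almost uniform force]\label{prop:free}
For all $t\in\R$ and $x,x_0\in\R^2$,
\begin{gather}
|\nabla F_0(t,x)-f(t)|\lesssim\gamma R^{-3}\jb x,\label{uniform}\\
\int\Big\langle\frac{q-x_0}\rho\Big\rangle^{-4}\dd\mu_{v^0(t)}(q,p)\lesssim R^{-1/2}\beta\jb{x_0}^{-1/2}.\label{dens0}
\end{gather}
\end{proposition}

\begin{proof}
\noindent{\bf step 1} The force. Up to phases, $v^0(t)$ is the sum of the functions $\sqrt{m_y}\,\tau_{\Phi_tz_y}h_{n_y}$. By \eqref{shell} and $|z_y|\lesssim R$, their Husimi measures are carried by the shells $||z|-\Lambda_{n_y}|\le\frac14\Lambda^{1/2}$, up to $O(\Lambda^{-\infty})$. These shells are at mutual distance at least $\frac12\Lambda^{1/2}$. Applying \eqref{sep} with $A=\nabla w(x-\cdot)$ removes the cross terms:
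\[
\nabla F_0(t,x)=\sum_ym_y\,(\nabla w*h_{n_y}^2)(x-\Rc_{2t}y)+O(\Lambda^{-\infty}).
\]
By \eqref{lag1}, $|\nabla F_0|\lesssim\gamma$ everywhere. This proves \eqref{uniform} for $|x|\ge R^3$.

Let $|x|\le R^3$. The function $K=\pi^{-2}\nabla w*|\cdot|^{-1}$ has bounded derivatives of all orders, and \eqref{lag2} gives
\[
\nabla F_0(t,x)=\gamma\sum_{y\in R^{-1}\Z^2}R^{-4}\chi(y/R)K(x-\Rc_{2t}y)+O(\gamma\Lambda^{-1/2}).
\]
By Poisson summation, the sum equals
\[
R^{-2}\int\chi(y/R)K(x-\Rc_{2t}y)\dd y=(w*\nabla U_t)(x),\qquad U_t(x):=R^{-1}U(\Rc_{-2t}x/R),
\]
up to $O(R^{-N})$ for every $N$. As $|\nabla^2U_t|\lesssim R^{-3}$, we have
\[
(w*\nabla U_t)(x)=w_0\nabla U_t(0)+O(R^{-3}\jb x),\qquad\nabla U_t(0)=c_0R^{-2}\Rc_{2t}e_1,
\]
and \eqref{uniform} follows.

\medskip
\noindent{\bf step 2} The density. By the Cauchy--Schwarz inequality and \eqref{lag1}, the marginal of $\mu_{v^0(t)}$ in $q$ is at most
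\[
\#\Yc\sum_ym_y\,(h_0^2*h_{n_y}^2)(q-\Rc_{2t}y)\lesssim R^{9/2}\Lambda^{-1-\sigma}\jb q^{-1/2}.
\]
Splitting according to whether $|q|\le|x_0|/2$ or not, we see that
\[
\int\jb{(q-x_0)/\rho}^{-4}\jb q^{-1/2}\dd q\lesssim\rho^2\jb{x_0}^{-1/2}.
\]
Since $R^{9/2}\Lambda^{-1-\sigma}\rho^2=R^{-1/2}\beta$, this is \eqref{dens0}.
\end{proof}

\section{Main result for the harmonic oscillator}\label{sec:main}

\subsection{Construction of the escaping trajectory}

Theorem \ref{Th1} rests on the following statement. Here $\Nc(u)=w*|u|^2$.

\begin{proposition}[Escape near an arbitrary datum]\label{prop:main}
Let $\phi\in\Sc(\R^2)$. There is a constant $C$ such that, for $\Lambda$ large, the solution of \eqref{hartree} with $u(0)=\phi+v_0$ can be written on $[0,T]$ as
\[
u(t)=\tau_{\zeta(t)}\tilde b(t)+v(t),\qquad\|\tilde b(t)\|_{\Hc^1}\le C,\qquad\|v(t)\|_{L^2}=\|v_0\|_{L^2}.
\]
Moreover $E(\tilde b(t))\to E(\phi)$ as $\Lambda\to\infty$, uniformly on $[0,T]$.
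\end{proposition}

\begin{proof}
Set $V=w*|u|^2$. Let $b$ and $v$ solve the linear equation $i\partial_t\psi=(H+V)\psi$ with $b(0)=\phi$ and $v(0)=v_0$. They are continuous with values in $\Sc$, their masses are constant, and $u=b+v$. Put $\tilde b=\tau_\zeta^{-1}b$. We have $i\partial_tb=Hb+(\Nc(b)+F)b$, where
\[
F=F_0+F_1+F_2,\qquad F_1=w*(|v|^2-|v^0|^2),\qquad F_2=2\,w*\Re(v\bar b).
\]
We must show that $F_1$ and $F_2$ have a negligible effect on the energy of $\tilde b$.

\medskip
\noindent{\bf step 1} Bootstrap. Let $T^*\le T$ be the largest time such that, on $[0,T^*]$,
\begin{gather}
\|\tilde b(t)\|_{\Hc^1}\le R^{1/3},\label{B1}\\
\int\jb{x-x_0}^{-4}|v(t,x)|^2\dd x\le\beta\jb{x_0}^{-1/2}\qquad\text{for all }x_0 .\label{B2}
\end{gather}
The formula for the marginal of a Husimi measure shows that, for any $\psi$,
\begin{equation}\label{marg}
\int\jb{x-x_0}^{-4}|\psi|^2\dd x\lesssim\int\jb{(q-x_0)/\rho}^{-4}\dd\mu_\psi .
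\end{equation}
By \eqref{dens0}, the function $v^0$ thus satisfies \eqref{B2} at all times, with $\beta/2$ in place of $\beta$. In particular $T^*>0$. We work on $[0,T^*]$ and improve both bounds.

By \eqref{zeta} and \eqref{B1},
\begin{equation}\label{xb}
\|\jb xb\|_{L^2}\lesssim R^{1/3}.
\end{equation}
As $|u|^2\le2|b|^2+2|v|^2$ and $w\in\Sc$, we get $V\prec1$ and
\[
V\prec\nu:=R\jb x^{-2}+\beta\jb x^{-1/2}.
\]
Lemma \ref{lem:tr} applies to $b$ and to $v$. By \eqref{ray} and $\beta\le\Lambda^{-1/2}$,
\begin{equation}\label{nubar}
\bar\nu(z)\lesssim\frac R{\min(\jb z,\Lambda)} .
\end{equation}

\medskip
\noindent{\bf step 2} Separation in phase space. Let $P(z)=\min(|z|,\Lambda)^2$. For $N\ge1$ consider
\[
\omega^b=\Big(1+\frac P{\rho\Lambda}\Big)^N,\qquad\omega^v=\Big(1+\frac{\Lambda^2-P}{\rho\Lambda}\Big)^N .
\]
We have $|P(z)-P(z')|\lesssim\min(\jb z,\Lambda)\jb{z-z'}^2$. Hence each of these weights $\omega$ is tempered and satisfies the hypothesis of Lemma \ref{lem:tr}(ii) with $\omega_1=\omega\min(\jb z,\Lambda)/(\rho\Lambda)$. By \eqref{nubar} and \eqref{small},
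\[
T\omega_1\bar\nu\lesssim R^{-2/3}\omega,
\]
so the right-hand side in Lemma \ref{lem:tr}(ii) can be absorbed for $\Lambda$ large. At $t=0$, the integrals $\int\omega^b\dd\mu_b$ and $\int\omega^v\dd\mu_v$ are $O_N(1)$, by $\phi\in\Sc$ and \eqref{norms}. The weights are invariant under $\Phi_t$, so these integrals remain $O_N(1)$. Since $\Lambda/\rho\ge\Lambda^{1/2}$ and $N$ is arbitrary,
\begin{equation}\label{apart}
\mu_{b(t)}(|z|\ge\Lambda/4)+\mu_{v(t)}(|z|\le\Lambda/2)=O(\Lambda^{-\infty}).
\end{equation}
Then \eqref{sep} gives
\begin{equation}\label{F2}
\|\nabla F_2(t)\|_{L^\infty}=O(\Lambda^{-\infty}).
\end{equation}

\medskip
\noindent{\bf step 3} The driver does not concentrate. From now on $g(t)=e^{itH}v(t)$ and $\mu^t=\mu_{g(t)}$. Fix $t_0\le T^*$ and $x_0\in\R^2$, and take
\[
\omega(z)=\jb{(X_{t_0}z-x_0)/\rho}^{-4},\qquad\omega_1=\omega/\rho .
\]
On $|z|\ge\Lambda/2$ we have $T\omega_1\bar\nu\lesssim R^{-2/3}\omega$. On $|z|\le\Lambda/2$ we have $\omega\lesssim\Lambda^{1/2}\jb{x_0}^{-1/2}$, and this region has measure $O(\Lambda^{-\infty})$ by \eqref{apart}. Lemma \ref{lem:tr}(ii) therefore yields
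\[
\int\omega\dd\mu^{t_0}\le2\int\omega\dd\mu^0+O(\Lambda^{-\infty})\jb{x_0}^{-1/2}.
\]
The integral on the left is that of $\jb{(q-x_0)/\rho}^{-4}$ against $\mu_{v(t_0)}$. The one on the right is its integral against $\mu_{v^0(t_0)}$. By \eqref{dens0} and \eqref{marg}, the bound \eqref{B2} holds with $\beta/2$ in place of $\beta$.

\medskip
\noindent{\bf step 4} The density of the driver is preserved. Let
\[
r_0=\Lambda^{1/2},\qquad a(x)=\jb x^{-1}\jb{x/r_0}^{-1}.
\]
We claim that for every $A(t,x)$, continuous in time and with $A(t)\prec a$, and every $t_1\le T^*$,
\begin{equation}\label{key}
\Big|\int_0^{t_1}\!\!\int A\,\big(|v|^2-|v^0|^2\big)\dd x\dd t\Big|\lesssim R^{23}\Lambda^{2\sigma-1/2}.
\end{equation}
Indeed, $i\partial_tg=V(t)^tg$ and $g(0)=v_0$, so for each $t$,
\begin{align*}
\int A(t)\big(|v(t)|^2-|v^0(t)|^2\big)\dd x&=\big(A(t)^tg(t),g(t)\big)-\big(A(t)^tv_0,v_0\big)\\
&=i\int_0^t\big([V(t')^{t'},A(t)^t]g(t'),g(t')\big)\dd t' .
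\end{align*}
We estimate the integrand by \eqref{mat2} and \eqref{schur}, and integrate first in $t$. The left-hand side of \eqref{key} is then at most a constant times
\[
T\int_0^{T^*}\!\!\int k(t',z)\dd\mu^{t'}\dd t',\qquad k(t',z)=\nu(X_{t'}z)\int_0^\pi|\sin2(t-t')|\,a(X_tz)\dd t .
\]
By Lemma \ref{lem:tr}(i), this is at most a constant times $T^2\sup_t\int\bar k\dd\mu^t$.

Let $|z|\ge\Lambda/2$, and write $X=X_tz$, $X'=X_{t'}z$. For the first term of $\nu$ we use \eqref{twopoints} and $|X|\,a(X)\le r_0\jb X^{-1}$, which give
\[
R\jb{X'}^{-2}|\sin2(t-t')|\,a(X)\lesssim\frac{Rr_0}{|z|}\jb X^{-1}\jb{X'}^{-1}.
\]
For the second term we bound the sine by $1$. By \eqref{ray},
\[
\bar k(z)\lesssim Rr_0\Lambda^{-3}(\log\Lambda)^2+\beta\Lambda^{-3/2}\log\Lambda\lesssim R^{14}\Lambda^{\sigma-5/2}.
\]
On $|z|\le\Lambda/2$ we have $\bar k\lesssim R$, and this region is negligible by \eqref{apart}. Finally $T^2\le R^5\Lambda^{2+2\sigma}$, and the total mass of $\mu^t$ is $O(R^4\Lambda^{-\sigma})$ by \eqref{norms}. The product of these three bounds is \eqref{key}.

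\medskip
\noindent{\bf step 5} Energy estimate. Let $J(t,x)=\Im(\bar{\tilde b}\nabla\tilde b)(t,x-q(t))$. By \eqref{xb} and \eqref{B1},
\begin{equation}\label{J}
\int\jb x|J|\dd x\lesssim R^{1/3}\|\tilde b\|_{\Hc^1}\le R^{2/3}.
\end{equation}
Lemma \ref{lem:rigid} gives, for $t_1\le T^*$,
\[
E(\tilde b(t_1))-E(\phi)=-2\int_0^{t_1}\!\!\int\big((\nabla F_0-f)+\nabla F_1+\nabla F_2\big)\cdot J\dd x\dd t .
\]
We estimate the three contributions.

By \eqref{uniform}, \eqref{J} and $\gamma R^{-3}T=R^{-2/3}$, the first one is $O(R^{-1/3}\sup_{t\le T^*}\|\tilde b\|_{\Hc^1})$. By \eqref{F2}, the third one is $O(\Lambda^{-\infty})$.

In the second one we split the integral at $|x|=r_0$. Both $v$ and $v^0$ satisfy \eqref{B2}, so $|\nabla F_1|\lesssim\beta\jb x^{-1/2}$. The region $|x|>r_0$ thus contributes at most a constant times
\[
T\beta\,r_0^{-3/2}R^{2/3}=R^{16}\Lambda^{2\sigma-3/4}.
\]
The integral over $|x|\le r_0$ equals $\int A\,(|v|^2-|v^0|^2)\dd x$, with
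\[
A(t,x)=\int_{|x'|\le r_0}\nabla w(x'-x)\cdot J(t,x')\dd x' .
\]
For $|x'|\le r_0$ we have $\jb{x-x'}^{-2}\lesssim a(x)\jb{x'}$. Hence $A\prec R^{2/3}a$ by \eqref{J}, and by \eqref{key} this region contributes $O(R^{24}\Lambda^{2\sigma-1/2})$. In view of \eqref{small}, we have proved that
\begin{equation}\label{final}
|E(\tilde b(t_1))-E(\phi)|\lesssim R^{-1/3}\sup_{t\le T^*}\|\tilde b(t)\|_{\Hc^1}+o(1).
\end{equation}

\medskip
\noindent{\bf step 6} Conclusion. By \eqref{B1}, the right-hand side of \eqref{final} is bounded. Hence $\|\tilde b\|_{\Hc^1}\le C$ on $[0,T^*]$, with $C$ independent of $\Lambda$. This improves \eqref{B1}, and \eqref{B2} was improved in step 3. By continuity $T^*=T$. Inserting $\|\tilde b\|_{\Hc^1}\le C$ into \eqref{final} gives the convergence of the energy.
\end{proof}

\subsection{Proof of Theorem \ref{Th1}}

For $n\ge1$, let $\mathcal O_n$ be the set of data in $\Hc^s$ for which there is $T\ge n$ with
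\[
\sup_{T^{1-\kappa}\le t\le T}\|\Pi_{T^\kappa}u(t)\|_{L^2}<\frac1n .
\]
This set is open, by continuous dependence on bounded time intervals.

Let $\phi\in\Sc$, and let $u$ be the solution of Proposition \ref{prop:main}. We have $T^\kappa\le\Lambda^{2\kappa}=R^{1/6}$. Since $w_0\neq0$, \eqref{zeta} shows that $|\zeta(t)|\gtrsim R^{1/6}$ on $[T^{1-\kappa},T]$. On this interval, \eqref{proj} gives
\[
\|\Pi_{T^\kappa}u(t)\|_{L^2}\lesssim R^{-1/12}+\|v_0\|_{L^2}\to0\qquad\text{as }\Lambda\to\infty .
\]
So $\phi+v_0\in\mathcal O_n$ for $\Lambda$ large, while $\|v_0\|_{\Hc^s}\to0$ by \eqref{norms}. As $\Sc$ is dense in $\Hc^s$, the set $\mathcal O_n$ is dense.

By Baire's theorem, $\mathcal G=\bigcap_n\mathcal O_n$ is a dense $G_\delta$ set, and its elements satisfy \eqref{escape}. The lower bound on the norm follows from the conservation of mass and
\[
\|u\|_{\Hc^s}\ge K^{s/2}\|(1-\Pi_K)u\|_{L^2},\qquad K=T_n^\kappa .\qquad\qed
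\]

\appendix

\section{Density of radial Hermite functions}

We prove Lemma \ref{lem:lag}. In this appendix $\Lambda=\Lambda_n$ and $r=|x|$.

The classical bounds on Laguerre functions \cite[Lemma 1.5.3]{Tha} imply, for some $c>0$,
\begin{equation}\label{AW}
h_n^2\lesssim
\begin{cases}
(\Lambda r)^{-1},&r^2\le\Lambda^2/2,\\
\Lambda^{-3/2}|\Lambda-r|^{-1/2},&\Lambda^2/2\le r^2\le3\Lambda^2/2,\\
e^{-cr^2},&r^2\ge3\Lambda^2/2 .
\end{cases}
\end{equation}
The integral of $h_n^2$ over the unit ball centered at $x$ is therefore $O(\Lambda^{-1}\jb x^{-1/2})$, which gives \eqref{lag1}.

The function $y(r)=\sqrt r\,h_n(r)$ solves $y''+(\Lambda^2+W)y=0$, with $W=\frac1{4r^2}-r^2$. On $I=[\Lambda^{-1/2},\Lambda^{1/6}]$ we have $|W|\lesssim\Lambda$ and $\int_I|W|\lesssim\Lambda^{1/2}$. The quantity $e=y^2+\Lambda^{-2}y'^2$ satisfies
\[
|e'|\le\frac{|W|}\Lambda\,e,\qquad|yy'|\le\Lambda e,\qquad2y^2=e-\frac{(yy')'}{\Lambda^2}-\frac{Wy^2}{\Lambda^2}.
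\]
The first inequality gives $e=e(1)(1+O(\Lambda^{-1/2}))$ on $I$. An integration by parts then shows that, for any interval $I'\subset I$ and any $C^1$ function $\theta$,
\begin{equation}\label{avg}
\int_{I'}\theta y^2\dd r=\frac{e(1)}2\Big(\int_{I'}\theta\dd r+O\big(\Lambda^{-1/2}(\|\theta\|_{L^\infty}+\|\theta\|_{L^1}+\|\theta'\|_{L^1})\big)\Big),
\end{equation}
where the norms are taken on $I'$.

To identify $e(1)$ we use Hilb's formula \cite[Theorem 8.22.4]{Sze}: uniformly for $1\le r\le2$,
\[
h_n(r)=\pi^{-1/2}J_0(\Lambda r)+O(\Lambda^{-3/2}).
\]
With the asymptotics of the Bessel function $J_0$, it gives $\int_1^2y^2\dd r=(\pi^2\Lambda)^{-1}+O(\Lambda^{-2})$. Taking $\theta=1$ on $[1,2]$ in \eqref{avg}, we obtain
\[
\frac{e(1)}2=\frac1{\pi^2\Lambda}\big(1+O(\Lambda^{-1/2})\big).
\]

Finally let $|x|\le\frac12\Lambda^{1/6}$ and $\theta(r)=\int_0^{2\pi}f(x-r\Rc_\vartheta e_1)\dd\vartheta$. Then
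\[
(f*h_n^2)(x)=\int_0^\infty\theta y^2\dd r,\qquad(f*|\cdot|^{-1})(x)=\int_0^\infty\theta\dd r,
\]
and the three norms of $\theta$ in \eqref{avg} are bounded uniformly in $x$. The region $r\le\Lambda^{-1/2}$ contributes $O(\Lambda^{-3/2})$ to the first integral, by \eqref{AW}, and $O(\Lambda^{-1/2})$ to the second. The region $r\ge\Lambda^{1/6}$ contributes $O(\Lambda^{-\infty})$ to both. Applying \eqref{avg} on $I$ proves \eqref{lag2}. \qed

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain, \emph{Problems in Hamiltonian PDE's}, Geom. Funct. Anal., Special Volume (2000), Part I, 32--56.

\bibitem{Car} R. Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. 9 (2011), 937--964.

\bibitem{Cha} M. Chabert, \emph{A weakly turbulent solution to the cubic nonlinear harmonic oscillator on $\R^2$ perturbed by a real smooth potential decaying to zero at infinity}, arXiv:2306.11524.

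\bibitem{Chen} X. Chen, \emph{Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus}, arXiv:2611.24906.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, \emph{Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation}, Invent. Math. 181 (2010), 39--113.

\bibitem{Del} J.-M. Delort, \emph{Growth of Sobolev norms for solutions of time dependent Schr\"odinger operators with harmonic oscillator potential}, Comm. Partial Differential Equations 39 (2014), 1--33.

\bibitem{Dob} J. F. Dobson, \emph{Harmonic-potential theorem: implications for approximate many-body theories}, Phys. Rev. Lett. 73 (1994), 2244--2247.

\bibitem{FR} E. Faou, P. Rapha\"el, \emph{On weakly turbulent solutions to the perturbed linear harmonic oscillator}, arXiv:2006.08206.

\bibitem{Fol} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

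\bibitem{GG} P. G\'erard, S. Grellier, \emph{The cubic Szeg\H{o} equation and Hankel operators}, Ast\'erisque 389 (2017).

\bibitem{GY} S. Graffi, K. Yajima, \emph{Absolute continuity of the Floquet spectrum for a nonlinearly forced harmonic oscillator}, Comm. Math. Phys. 215 (2000), 245--250.

\bibitem{Gro} K. Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's class}, Rev. Mat. Iberoam. 22 (2006), 703--724.

\bibitem{GHHMP} M. Guardia, Z. Hani, E. Haus, A. Maspero, M. Procesi, \emph{Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite-gap tori for the 2D cubic NLS equation}, arXiv:1810.03694.

\bibitem{Han} Z. Hani, \emph{Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations}, Arch. Ration. Mech. Anal. 211 (2014), 929--964.

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov, N. Visciglia, \emph{Modified scattering for the cubic Schr\"odinger equation on product spaces and applications}, Forum Math. Pi 3 (2015), e4.

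\bibitem{Koh} W. Kohn, \emph{Cyclotron resonance and de Haas--van Alphen oscillations of an interacting electron gas}, Phys. Rev. 123 (1961), 1242--1244.

\bibitem{Mas} A. Maspero, \emph{Generic transporters for the linear time dependent quantum harmonic oscillator on $\R$}, arXiv:2202.07974.

\bibitem{PTV} F. Planchon, N. Tzvetkov, N. Visciglia, \emph{Growth of Sobolev norms for 2d NLS with harmonic potential}, arXiv:2110.14912.

\bibitem{ST} V. Schwinte, L. Thomann, \emph{Growth of Sobolev norms for coupled lowest Landau level equations}, Pure Appl. Anal. 3 (2021), 189--222.

\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

\bibitem{Tha} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
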